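# A short proof that weighted trees have fat convex partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Berg, Onak and Sidiropoulos proved that a weighted tree with $n$ nodes and height $h$ can be drawn as a nested partition of a square into convex polygons of prescribed areas and aspect ratio $O(h+\log n)$. De Berg, Speckmann and van der Weele improved this to the optimal $O(h)$. We give a short, self-contained proof of the optimal bound, in the explicit form $\max\{17,\,8(h+1)/\pi\}$. All cutting directions come from a list fixed in advance, and no edges need to be counted. We also give short analyses of the two original algorithms, improving the bound for the greedy one from $O((h+\log n)^8)$ to $O(h+\log n)$.

## 1. Introduction

A *weighted tree* is a finite rooted tree with positive node weights $w(v)$, in which the root has weight $1$ and the weight of each internal node is the sum of the weights of its children. A *polygonal partition* assigns a convex polygon $P(v)$ of area $w(v)$ to each node $v$. The root gets the unit square, and the polygons of the children of an internal node $v$ tile $P(v)$. The *aspect ratio* of a convex polygon $Q$ is
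$$\operatorname{asp}(Q)=\operatorname{diam}(Q)^2/\operatorname{area}(Q).$$
The aspect ratio of a partition is the maximum over its polygons. We write $n$ for the number of nodes and $h$ for the height.

### Previous results

Onak and Sidiropoulos [4] gave the first bound independent of the weights, polynomial in $h$ and $\log n$. The main theorem of de Berg, Onak and Sidiropoulos [1] gives aspect ratio $O(h+\log n)$, by their *angular* method. They also proved the bound $O((h+\log n)^8)$ for their *greedy* method, and showed that some trees require aspect ratio $\Omega(h)$. De Berg, Speckmann and van der Weele [2] obtained the matching upper bound $O(h)$. I know of no later simplification of these proofs, and of no better bound for the greedy method.

### What is new

The main contribution is a simpler proof of the existence theorem in its optimal form.

**Theorem 1.** *Every weighted tree of height $h$ has a polygonal partition of aspect ratio at most $\max\{17,\ 8(h+1)/\pi\}$.*

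The complete proof is in Sections 2 and 3 and uses no outside results. It is simpler than the earlier proofs in two ways.

- **The geometry.** In [1], a polygon with well-separated edge directions is shown to be fat by a case analysis involving four edges and four angles. The proof in [2] invokes that lemma after modifying the polygon to handle parallel edges. Here both steps are replaced by looking at the two ends of one chord.
- **The construction.** The proof in [2] builds a labelled binary tree and maintains a bound on the number of slanted edges of each polygon. At each unbalanced split it finds a new direction by pigeonhole. It then uses a trial bisection to decide where the light part should go, so that the edge bound survives. Here each depth has two preassigned vectors, and a heavy child always goes on the side to which the vector points. The edge counts, the direction search and the trial bisection all disappear.

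Because [1] states its theorems for two specific algorithms, we reprove those statements too, in Section 4. The bound for the greedy method is new.

**Theorem 2.** *The angular and the greedy method of [1] both produce polygonal partitions of aspect ratio $O(h+\log n)$.*

The separate results of [1] on partitions with slack and on ultrametrics are not treated here.

### Ideas taken from earlier work

Separating edge directions is the idea of [1]. From [2] I keep the distinction between splitting off a heavy child and making a balanced split, the use of axis-parallel cuts across the longer side for balanced splits, and the idea of keeping parallel edges far apart. Directions that depend on depth go back to Shneiderman's treemaps [6], and fixed sets of directions are used in balanced aspect ratio trees [3]. Pach and Tardos [5] measure fatness by chords on perpendicular bisectors in their work on equal-area partitions. Lemma 3 below uses such a chord.

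## 2. When a polygon is fat

The angle between two edges means the smaller angle between their lines. The distance between two parallel edges means the distance between their lines.

If a convex polygon $Q$ has horizontal width $b$ and a vertical chord of length $c$, then
$$\operatorname{area}(Q)\ge bc/2. \tag{1}$$
Indeed, joining the chord to a leftmost and a rightmost point of $Q$ gives two triangles with base $c$ whose heights sum to $b$.

**Lemma 3.** *Let $Q$ be a convex polygon of diameter $D$, and let $\varphi,K>0$. Suppose that any two edges either make an angle of at least $\varphi$, or are parallel and at distance at least $D/K$. Then $\operatorname{asp}(Q)\le\max\{2K,\ 4/\varphi\}$.*

*Proof.* Place the ends of a diameter at $(0,0)$ and $(D,0)$, and let $c$ be the length of the chord on the line $x=D/2$. By (1), $\operatorname{asp}(Q)\le 2D/c$.

Let $y=f(x)$ and $y=g(x)$ be the lines of edges through the upper and the lower end of this chord. If they are parallel, then $c\ge D/K$.

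Otherwise, let $\alpha,\beta\in(-\pi/2,\pi/2)$ be their inclinations. The slope of the affine function $f-g$ has absolute value
$$|\tan\alpha-\tan\beta|\ge|\alpha-\beta|\ge\varphi.$$
This function is nonnegative at $0$ and at $D$, because $Q$ lies below $f$ and above $g$. Hence its value $c$ at $D/2$ is at least $\varphi D/2$. ∎

## 3. Proof of Theorem 1

Put $\varphi=\pi/(2h+2)$. For $0\le i\le h$, let the *frame* $F_i$ consist of the two perpendicular unit vectors with polar angles $i\varphi$ and $i\varphi+\pi/2$. Thus $F_0$ is axis-parallel. Altogether the frame vectors have the distinct angles $0,\varphi,2\varphi,\dots,\pi-\varphi$, so lines perpendicular to different frame vectors make an angle of at least $\varphi$.

### The construction

The procedure $\mathrm{Split}(R,S)$ takes a nonempty set $S$ of siblings and a convex polygon $R$ whose area is their total weight $w(S)$. We start with the unit square and $S=\{\text{root}\}$.

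If $S=\{v\}$, set $P(v)=R$. Then, unless $v$ is a leaf, call $\mathrm{Split}$ on $R$ and the set of children of $v$.

If $|S|\ge2$, let $i\ge1$ be the depth of the nodes in $S$, and do the following.

1. Sort $S$ by decreasing weight. Let $A$ be the shortest prefix with $w(A)\ge w(S)/3$, and let $B=S\setminus A$.
2. Take the frame $F_i$ if $|A|=1$, and the frame $F_0$ otherwise. Of its two vectors, let $u$ be one along which $R$ has the larger width.
3. Cut $R$ into
$$R_A=\{z\in R: z\cdot u\ge t\}\quad\text{and}\quad R_B=\{z\in R: z\cdot u\le t\},$$
choosing $t$ so that their areas are $w(A)$ and $w(B)$. Call $\mathrm{Split}(R_A,A)$ and $\mathrm{Split}(R_B,B)$.

If $|A|>1$, then every weight in $S$ is less than $w(S)/3$, so $w(A)<2w(S)/3$. Thus
$$|A|>1\quad\Longrightarrow\quad w(B)>w(S)/3. \tag{2}$$
In particular $B$ is never empty, and the procedure terminates with a polygonal partition.

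### The analysis

Every edge is perpendicular to a frame vector, so nonparallel edges make an angle of at least $\varphi$. Only parallel edges remain to be considered.

**Claim.** *In every polygon $Q$ that occurs, any two parallel edges are at distance at least $\operatorname{diam}(Q)/(6\sqrt2)$.*

*Proof.* This holds for the square. Suppose it holds for $R$, and let $Q$ be $R_A$ or $R_B$. Two edges inherited from $R$ keep their distance, and the diameter does not increase. So we need only consider an edge $e$ of $Q$ that is parallel to the new cut, at distance $s>0$ from it.

We first show that $\operatorname{area}(Q)\ge\operatorname{area}(R)/3$. Suppose not. By step 1 and (2), we have $Q=R_B$ and $|A|=1$, so $u\in F_i$. In $R_B$ the new cut has outer normal $u$, so $e$ has outer normal $-u$. Since $u\notin F_0$, the edge $e$ does not lie on the boundary of the square. Hence it comes from an earlier cut with the same vector $u$, and $R$ lies in the $A$-piece of that cut. That cut used $F_i$, so its $A$-piece was assigned to a single node of depth $i$. All later cuts inside that piece separate nodes of depth greater than $i$. This is a contradiction, since the present cut separates nodes of depth $i$.

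Now let $b$ be the width of $R$ along $u$, and let $c$ be the length of the longest chord of $R$ perpendicular to $u$. Since $Q$ lies in the strip between $e$ and the cut, (1) gives
$$sc\ \ge\ \operatorname{area}(Q)\ \ge\ \operatorname{area}(R)/3\ \ge\ bc/6.$$
By the choice of $u$, the polygon $R$ fits in a square of side $b$. Therefore $\operatorname{diam}(Q)\le\sqrt2\,b\le6\sqrt2\,s$. ∎

Lemma 3 with $K=6\sqrt2$ bounds every aspect ratio by $\max\{12\sqrt2,\ 8(h+1)/\pi\}$. Since $12\sqrt2<17$, Theorem 1 follows. ∎

**Remark.** As in [2], the bound for a node can be made to depend only on its own depth. The Claim needs only that $F_0$ is axis-parallel and that no two frame vectors are parallel. So we may instead obtain $F_0,F_1,F_2,\dots$ by rotating the coordinate vectors through $\pi/2$ times
$$0,\ \tfrac12,\ \tfrac14,\ \tfrac34,\ \tfrac18,\ \tfrac38,\ \tfrac58,\ \tfrac78,\ \dots$$
The polygon of a node $v$ of depth $d\ge1$ involves only $F_0,\dots,F_d$, whose directions are at least $\pi/(4d)$ apart. Hence $\operatorname{asp}(P(v))\le\max\{17,\ 16d/\pi\}$.

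## 4. The angular and greedy methods

This section proves Theorem 2. It is not needed for Theorem 1.

Both methods of [1] first make the tree binary. We recall their argument. The *size* of a set of siblings is the number of nodes in their subtrees. Given three or more siblings, set aside one of largest size, $\mu$, and add the others one at a time to the currently smaller of two groups. The sizes of the groups differ by at most the size of $\mu$, so each group has at most half the total size. Separate $\mu$ and the two groups by two levels of binary branching, and continue recursively. Within every two steps down, we reach an original node or halve the size. The binary tree therefore has height
$$H\le2(h+\log_2 n).$$

Starting from the square, both methods cut the polygon of each node with two children by a line, into pieces of the required areas.

- The *angular method* maximizes the smallest angle between the cut and an edge of the polygon.
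- The *greedy method* minimizes the larger of the aspect ratios of the two pieces.

A polygon at depth $j$ of the binary tree has at most $j+4$ edges. It suffices to prove the bound $O(H)$ for each method.

### The angular method

We use the pigeonhole argument of [1]. A polygon that is cut has at most $H+3$ edges, so their directions modulo $\pi$ leave a gap of at least $\pi/(H+3)$. The chosen cut thus makes an angle of at least $\varphi=\pi/(2H+6)$ with every edge. By induction, any two edges of any polygon either make an angle of at least $\varphi$ or lie on opposite sides of the unit square. Lemma 3 with $K=\sqrt2$ gives aspect ratio at most $8(H+3)/\pi$.

### The greedy method

The following lemma replaces the long case analysis of [1, Lemma 3], which gives the bound $\max\{(1+6/k)\operatorname{asp}(P),\,k^8\}$. A version of estimate (a) below also occurs there.

**Lemma 4.** *Let $P$ be a convex polygon with at most $k$ edges. There is a direction such that both pieces $Q$ of every cut in that direction satisfy*
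$$\operatorname{asp}(Q)\le\max\{\operatorname{asp}(P)+32,\ 36k\}.$$

*Proof.* Let $D=\operatorname{diam}(P)$. Choose the $x$-axis to make an angle of at most $\pi/3$ with a diameter, and an angle of at least $1/k$ with the normal line of every edge. This is possible because the first condition allows an interval of directions of length $2\pi/3>2$, while the second excludes total length at most $2$. Then $P$ has horizontal width $b\ge D/2$, and all edge slopes have absolute value at most $\cot(1/k)\le k$.

Cut vertically. By symmetry we may assume that $Q$ is the left piece. Let $tb$ be its horizontal width, where $0<t<1$, and let $c$ be the length of its longest vertical chord. Let $p$ and $q$ be the leftmost and rightmost vertices of $P$. We have four estimates.

- **(a)** $\operatorname{area}(Q)\ge t^2\operatorname{area}(P)$, since $Q$ contains the scaled copy $p+t(P-p)$.
- **(b)** $\operatorname{area}(Q)\ge tbc/2\ge tDc/4$, by (1).
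- **(c)** $\operatorname{diam}(Q)\le tD+2c$, since every point of $Q$ is within vertical distance $c$ of the segment $pq\cap Q$, whose length is at most $tD$.
- **(d)** $c\le2ktb$, since $Q$ lies between the lines of the two edges at $p$.

If $c\le tD$, then (c) gives $\operatorname{diam}(Q)^2\le t^2D^2+8tDc$. Applying (a) to the first term and (b) to the second gives $\operatorname{asp}(Q)\le\operatorname{asp}(P)+32$.

If $c>tD$, then (c), (b) and (d) give
$$\operatorname{asp}(Q)\le\frac{9c^2}{tbc/2}=\frac{18c}{tb}\le36k.\qquad∎$$

Some cut in the direction given by Lemma 4 has the required areas, and the greedy cut is at least as good as that one. The square has aspect ratio $2$. If a polygon at depth $j$ has aspect ratio at most $36(j+3)$, then Lemma 4 with $k=j+4$ shows that both its greedy pieces have aspect ratio at most $36(j+4)$. By induction, the greedy partition has aspect ratio at most $36(H+3)$. This completes the proof of Theorem 2. ∎
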